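\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{url,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\oF}{\overline{F}}
\newcommand{\uF}{\underline{F}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[Comparison without Shielding Norms]{Comparison Principles for Equations with Discontinuities in the Gradient: Arbitrary Finsler Norms and Convex Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove comparison principles for degenerate elliptic and parabolic operators whose discontinuities in the gradient are compatible with an arbitrary Finsler norm, in every dimension. This removes the shielding norm hypothesis from a theorem of Morfe and Souganidis. More generally, we characterize the compatibility conditions that guarantee comparison. As an application, we show that viscosity solutions of the Aronsson equation of a convex Hamiltonian are absolutely minimizing, with no smoothness or homogeneity assumption. This answers a question of Armstrong, Crandall, Julin, and Smart.
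\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the uniqueness of viscosity solutions of second-order equations that depend discontinuously on the gradient. Morfe and Souganidis \cite{MS} identified a natural structure condition for such equations, compatibility with a Finsler norm. They proved that it implies comparison provided there is a special test function, called a shielding norm.

We show that no special test function is needed. It suffices to translate the usual quadratic penalization by a well-chosen small vector. We begin with the two examples that motivate the question.

\subsection*{Infinity Laplacians and the Aronsson equation}
Given a convex function $H:\R^d\to\R$, let
\begin{equation}\label{E:G}
\overline{G}_H(p,X)=\max_{q\in\partial H(p)}\langle Xq,q\rangle,\qquad
\underline{G}_H(p,X)=\min_{q\in\partial H(p)}\langle Xq,q\rangle .
\end{equation}
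The Aronsson equation of the functional $\|H(Du)\|_{L^\infty}$ is the pair of inequalities
\begin{equation}\label{E:aronsson}
-\overline{G}_H(Du,D^2u)\le 0,\qquad -\underline{G}_H(Du,D^2u)\ge 0 .
\end{equation}
When $H=\varphi^*$ is the dual of a Finsler norm $\varphi$, the operator \eqref{E:G} is the $\varphi$-infinity Laplacian. The two operators in \eqref{E:G} differ wherever $H$ is not differentiable, and such points may be dense.

\subsection*{Compatibility with a Finsler norm}
Our model problem is
\begin{equation}\label{E:parabolic}
u_t-\oF(Du,D^2u)\le 0,\qquad u_t-\uF(Du,D^2u)\ge 0\qquad\text{in }\R^d\times(0,T).
\end{equation}
Subsolutions satisfy the first inequality and supersolutions the second, in the viscosity sense. The operators are real valued, and
\begin{equation}\label{A:basic}
\oF\in USC(\R^d\times\Sym^d),\quad \uF\in LSC(\R^d\times\Sym^d),\quad\text{both nondecreasing in }X.
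\end{equation}

A Finsler norm $\varphi$ is a convex, positively one-homogeneous function that is positive away from the origin. Its dual is $\varphi^*(p)=\max\{\langle p,q\rangle:\varphi(q)\le1\}$. For a subspace $V\subseteq\R^d$, let $\Sym_V$ be the set of symmetric matrices with range in $V$. Following \cite{MS}, put
\[
\Sym(p,\varphi)=\Sym_{\langle p\rangle\oplus\partial\varphi^*(p)^\perp},
\]
and call $(\oF,\uF)$ \emph{compatible with $\varphi$} if $\oF(p,X)=\uF(p,X)$ whenever $X\in\Sym(p,\varphi)$. A \emph{shielding norm} for $\varphi$ is a Finsler norm $\psi\in C^2(\R^d\setminus\{0\})$ with $D^2\psi(q)\in\Sym(D\psi(q),\varphi)$ for all $q\ne0$.

\subsection*{Main results}
The first result is \cite[Theorem 1]{MS} without the assumption that a shielding norm exists.

\begin{theorem}\label{T:finsler}
Let $\varphi$ be any Finsler norm in $\R^d$, and let $(\oF,\uF)$ satisfy \eqref{A:basic} and be compatible with $\varphi$. Let $w\in USC(\R^d\times[0,T))$ and $v\in LSC(\R^d\times[0,T))$ be a bounded subsolution and a bounded supersolution of \eqref{E:parabolic} such that
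\begin{equation}\label{E:initial}
\lim_{\delta\to0^+}\sup\{w(x,0)-v(y,0):\|x-y\|\le\delta\}\le0 .
\end{equation}
Then $w\le v$ in $\R^d\times[0,T)$.
\end{theorem}

The theorem cannot be obtained by constructing more shielding norms. In every dimension $d\ge2$ there is a norm that has none (Proposition \ref{P:noshield}), as was expected in \cite{MS}. An elliptic version, which allows $x$-dependence, is given in Proposition \ref{P:elliptic}.

We next determine which compatibility conditions can replace the one given by a norm. A \emph{family} is a set $\V$ of pairs $(p,V)$, with $p\in\R^d$ and $V$ a subspace of $\R^d$, such that $(p,W)\in\V$ whenever $(p,V)\in\V$ and $W\subseteq V$. A pair of operators is \emph{compatible with $\V$} if
\[
\oF(p,X)=\uF(p,X)\quad\text{whenever }(p,V)\in\V\text{ and }X\in\Sym_V .
\]
For a function $M$ on an open set, let $\J(M)\subseteq\R^d\times\Sym^d$ be the closure of the union of all its superjets $J^{2,+}M(z)$.

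\begin{definition}
A family $\V$ is \emph{admissible} if, for every semiconvex function $M$ on an open ball, there is $(p,A)\in\J(M)$ with $(p,\ran A)\in\V$.
\end{definition}

\begin{theorem}\label{T:iff}
Let $\V$ be a family. The conclusion of Theorem \ref{T:finsler} holds for all $T>0$ and all pairs that satisfy \eqref{A:basic} and are compatible with $\V$ if and only if $\V$ is admissible.
\end{theorem}

Admissibility can be checked geometrically.

\begin{definition}
A family $\V$ is \emph{$C^r$-tangential} if, for each $k\in\{0,\dots,d\}$ and each $k$-dimensional $C^r$ submanifold $\Sigma\subseteq\R^d$, we have $(p,T_p\Sigma)\in\V$ for $\mathcal H^k$-almost every $p\in\Sigma$.
\end{definition}

\begin{theorem}\label{T:tangential}
\begin{itemize}
\item[(i)] Every $C^1$-tangential family is admissible.
\item[(ii)] Every admissible Borel family is $C^2$-tangential.
\item[(iii)] When $d=2$, the converses of (i) and (ii) both fail, even for Borel families.
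\end{itemize}
\end{theorem}

Here $\V$ is called Borel if $\{(p,\pi_V):(p,V)\in\V\}$ is a Borel set, where $\pi_V$ is the orthogonal projection onto $V$. Part (iii) shows that neither geometric condition is an exact criterion, and we do not give a purely geometric description of admissibility. Note also that Theorem \ref{T:iff} concerns the whole class of operators compatible with $\V$. It does not say that comparison fails for each operator outside such a class.

Every convex function gives rise to a $C^1$-tangential family (Proposition \ref{P:convex}). This yields Theorem \ref{T:finsler} and the following two applications. The first is \cite[Theorem 4]{MS} with no restriction on the norm or the dimension.

\begin{corollary}\label{C:caloric}
Let $(\oF,\uF)$ satisfy \eqref{A:basic} and $\uF\le\oF$, and be compatible with an admissible family. For every $u_0\in BUC(\R^d)$, problem \eqref{E:parabolic} has a unique solution $u\in BUC(\R^d\times[0,T])$ with $u(\cdot,0)=u_0$. This applies to $(\overline G_H,\underline G_H)$ for every convex $H$, and hence to the infinity caloric equation of every Finsler norm.
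\end{corollary}

For the second application we make the standing assumptions of \cite{ACJS}:
\begin{equation}\label{A:H}
H\text{ is convex},\quad H(0)=\min H=0,\quad \{H=0\}\text{ is bounded with empty interior}.
\end{equation}
A locally Lipschitz function $u$ is \emph{absolutely subminimizing} in $\Omega$ if
\[
\|H(Du)\|_{L^\infty(U)}\le\|H(Dv)\|_{L^\infty(U)}
\]
for every open $U\subset\subset\Omega$ and every $v\in C(\overline U)$, locally Lipschitz in $U$, with $v\le u$ in $U$ and $v=u$ on $\partial U$. It is \emph{absolutely superminimizing} if the same holds with $v\ge u$, and \emph{absolutely minimizing} if it holds with no ordering.

\begin{theorem}\label{T:aronsson}
Assume \eqref{A:H} and let $\Omega\subseteq\R^d$ be open. A function $u\in C(\Omega)$ is a viscosity subsolution (supersolution, solution) of \eqref{E:aronsson} if and only if it is absolutely subminimizing (superminimizing, minimizing). If $\Omega$ is bounded and $w,v\in C(\overline\Omega)$ are a subsolution and a supersolution, then $\max_{\overline\Omega}(w-v)=\max_{\partial\Omega}(w-v)$.
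\end{theorem}

The new part is the implication from the equation to minimality. It was posed as an open problem in \cite[Section 1 and Appendix A]{ACJS}; see also \cite{PWZ,Morfe}.

\subsection*{Literature review}
We use the theory of viscosity solutions as presented in \cite{user}. Singularities at $p=0$ were treated in \cite{CGG,ES}, and singularities in finitely many directions in \cite{GSS,OS}. Ishii \cite{Ishii} allowed discontinuities along the cone over a $C^2$ submanifold of the sphere. The spaces $\Sym_V$, and the idea of arranging that the matrices in the comparison proof belong to them, come from his paper. Shielding functions were used in \cite{CGW} for certain infinity Laplacians. In \cite{MS}, shielding norms are found when $\varphi$ is polyhedral, $C^2$, or strictly convex, and planar infinity Laplacians are handled separately.

The closest later work is that of Morfe \cite{Morfe}. He proved comparison principles for the infinity Laplacian of an arbitrary Finsler norm in bounded domains, and in particular the analogue of Theorem \ref{T:aronsson} for $H=\varphi^*$. His argument is specific to that operator, and he lists unbounded domains and non-homogeneous Hamiltonians as open problems. Corollary \ref{C:caloric} and Theorem \ref{T:aronsson} address these. For smooth Hamiltonians, the sufficiency of the Aronsson equation is due to Jensen \cite{Jensen} in the Euclidean case and to Gariepy, Wang, and Yu \cite{GWY} and Yu \cite{Yu} in general.

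Two ingredients of our proof have precedents. The maximum of the doubled function has been studied as a function of a translation parameter in \cite{CGG,GG,BB}, where one distinguishes cases according to whether it is locally constant. We instead use its second-order behavior at a typical point. The other ingredient is that a Lipschitz function is differentiable, almost everywhere, along the tangent spaces of a given map. This is the principle behind the chain rule of Ambrosio and Dal Maso \cite{ADM}.

\subsection*{Organization of the paper}
Section \ref{S:prelim} collects preliminaries. Section \ref{S:comparison} proves Theorem \ref{T:iff} and the elliptic comparison principle. Section \ref{S:tangential} proves parts (i) and (ii) of Theorem \ref{T:tangential}, Theorem \ref{T:finsler}, and Corollary \ref{C:caloric}. Section \ref{S:variational} treats the Aronsson equation. The appendices contain the counterexamples.

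\subsection*{Notation}
We write $\|\cdot\|$ for the Euclidean and operator norms, $\langle p\rangle$ for the span of $p$, $\Sym^d$ for the symmetric matrices, and $X[a]=\langle Xa,a\rangle$. Lebesgue measure is denoted by $|\cdot|$ and Hausdorff measure by $\mathcal H^k$. The inclusion $(p,A)\in J^{2,+}M(z)$ means that
\[
M(z+h)\le M(z)+\langle p,h\rangle+\tfrac12A[h]+o(\|h\|^2).
\]
A function $M$ is semiconvex if $M+c\|\cdot\|^2$ is convex for some $c$.

\section{Preliminaries}\label{S:prelim}

\subsection*{Semiconvex functions}
A convex function has a second-order Taylor expansion almost everywhere \cite[Theorem A.2]{user}. A convex function on $\R^d$ also agrees with a $C^2$ function outside a set of arbitrarily small measure. This is due to Alberti, Imomkulov, and Evans and Gangbo; see \cite[Corollary 1.5]{AH} and the references there. If two functions have second-order expansions at a density point of the set where they agree, the expansions are equal. A convex function on a ball extends from any smaller ball to a convex function on $\R^d$. Together these facts give the following lemma.

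\begin{lemma}\label{L:lusin}
Let $M$ be semiconvex on an open ball. Almost all of the ball is covered by countably many measurable sets $E$ with the following property: there is $\phi\in C^2(\R^d)$ such that $M(z+h)=\phi(z+h)+o(\|h\|^2)$ at every $z\in E$.
\end{lemma}

\subsection*{The maximum principle for semicontinuous functions}
We use \cite[Theorem 3.2]{user} in the following form. Suppose $w$ is upper semicontinuous, $v$ is lower semicontinuous, $\phi$ is $C^2$, and $w(x)-v(y)-\phi(x,y)$ has a local maximum at $(\bar x,\bar y)$. Let $\mathbf A=D^2\phi(\bar x,\bar y)$ and $\alpha>0$. Then there are $X,Y\in\Sym^d$ with $(D_x\phi,X)\in\overline J^{2,+}w(\bar x)$, $(-D_y\phi,Y)\in\overline J^{2,-}v(\bar y)$, and
\begin{equation}\label{E:CI}
-(\alpha+\|\mathbf A\|)\Id\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le\mathbf A+\alpha^{-1}\mathbf A^2 .
\end{equation}
The parabolic version \cite[Theorem 8.3]{user} gives the same conclusion, with time derivatives $a,b$ satisfying $a-b=\phi_t$. Its additional hypothesis (8.5) holds for sub- and supersolutions of \eqref{E:parabolic}, since $\oF$ is locally bounded above and $\uF$ is locally bounded below. By semicontinuity, the viscosity inequalities remain valid on the closures of the jets.

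For a subspace $V$, let
\[
\mathbf A_V=\alpha\begin{pmatrix}\pi_V&-\pi_V\\-\pi_V&\pi_V\end{pmatrix}.
\]
Then $\|\mathbf A_V\|\le2\alpha$ and $\mathbf A_V^2=2\alpha\mathbf A_V$. So if $\mathbf A\to\mathbf A_V$ in \eqref{E:CI}, the matrices $X,Y$ stay bounded, and their limit points satisfy
\begin{equation}\label{E:matrix}
-3\alpha(\|a\|^2+\|b\|^2)\le X[a]-Y[b]\le3\alpha\|\pi_V(a-b)\|^2\quad\text{for all }a,b\in\R^d .
\end{equation}

\subsection*{A matrix lemma}
The next lemma takes the place of the matrix lemma in \cite{Ishii,MS}.

\begin{lemma}\label{L:matrix}
If $X,Y\in\Sym^d$ satisfy \eqref{E:matrix}, then there are $X',Y'\in\Sym_V$ that satisfy \eqref{E:matrix} and $X\le X'\le Y'\le Y$.
\end{lemma}

\begin{proof}
Let $W=V^\perp$. By \eqref{E:matrix} with $b=0$, the quadratic polynomial $l\mapsto X[a+l]$ is bounded above on $W$. It therefore attains its maximum, and the maximizers are the solutions $l\in W$ of the linear equation $\pi_WX(a+l)=0$. A solution can be chosen linearly in $a$, so
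\[
X'[a]=\max_{l\in W}X[a+l]
\]
is a quadratic form. It is invariant under translations by $W$, so $X'\in\Sym_V$. In the same way, $Y'[b]=\min_{l\in W}Y[b+l]$ defines $Y'\in\Sym_V$.

Clearly $X\le X'$ and $Y'\le Y$, which preserves the lower bound in \eqref{E:matrix}. The upper bound is preserved because its right side is unchanged when elements of $W$ are added to $a$ and $b$. Taking $a=b$ gives $X'\le Y'$.
\end{proof}

\section{Comparison for Admissible Families}\label{S:comparison}

\subsection*{Choosing the translation}
In the applications of the next lemma, $m(\xi)$ is the supremum of $w(x)-v(y)$ over $x-y=\xi$. The lemma produces test functions that depend only on $x-y$ and whose Hessians, in the limit, see only a compatible subspace.

\begin{lemma}\label{L:key}
Let $\V$ be admissible, let $\alpha,r>0$, and let $m:\R^d\to[-\infty,\infty)$ be bounded above and not identically $-\infty$. Set
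\[
M(z)=\sup_{\xi\in\R^d}\Big\{m(\xi)-\frac\alpha2\|\xi-z\|^2\Big\}.
\]
There are $(p,V)\in\V$ and sequences $z_n\in B(0,r)$, $p_n\to p$, $Q_n\to\alpha\pi_V$, and $\rho_n>0$ such that, with
\[
\xi_n=z_n+\frac{p_n}\alpha,\qquad \mu_n=M(z_n)+\frac{\|p_n\|^2}{2\alpha},\qquad \chi_n(\xi_n+h)=\langle p_n,h\rangle+\frac12Q_n[h],
\]
the following hold for each $n$:
\begin{itemize}
\item[(i)] $m(\xi)-\chi_n(\xi)\le\mu_n-n^{-1}\|\xi-\xi_n\|^2$ if $\|\xi-\xi_n\|\le\rho_n$;
\item[(ii)] there is a sequence $\xi^j\to\xi_n$ with $m(\xi^j)\to\mu_n$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $M$ is finite and semiconvex. By admissibility, there are $z_n\in B(0,r)$ and $(p_n,A_n)\in J^{2,+}M(z_n)$ such that $(p_n,A_n)\to(p,A)$ and $(p,V)\in\V$, where $V=\ran A$.

Write $h=h'+h''$ with $h'\in V$ and $h''\in V^\perp$. The definition of $M$ at the point $z_n+h''$ gives
\begin{align*}
m(\xi_n+h)&\le M(z_n+h'')+\frac\alpha2\Big\|\frac{p_n}\alpha+h'\Big\|^2\\
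&\le\mu_n+\langle p_n,h\rangle+\frac\alpha2\|h'\|^2+\frac12A_n[h'']+o(\|h\|^2).
\end{align*}
Since $Ah''=0$, we have $A_n[h'']\le\|A_n-A\|\,\|h\|^2$. Thus (i) holds with
\[
Q_n=\alpha\pi_V+\big(\|A_n-A\|+4n^{-1}\big)\Id
\]
and $\rho_n$ small enough.

For (ii), take a maximizing sequence $(\xi^j)$ in the definition of $M(z_n)$. It is bounded, so we may assume that $\xi^j\to\xi^*$. Then, for all $z$,
\[
M(z)\ge M(z_n)+\frac\alpha2\|\xi^*-z_n\|^2-\frac\alpha2\|\xi^*-z\|^2 ,
\]
with equality at $z=z_n$. Comparing this with the superjet at $z_n$ gives $p_n=\alpha(\xi^*-z_n)$. Hence $\xi^*=\xi_n$ and $m(\xi^j)\to\mu_n$.
\end{proof}

\subsection*{Proof of Theorem \ref{T:iff}}

\begin{proof}[Sufficiency]
Let $\V$ be admissible, and suppose that $w>v$ at some point. For $\sigma>0$, define
\[
m(\xi)=\sup\Big\{w(x,t)-v(y,t)-\frac\sigma{T-t}\;:\;x-y=\xi,\ 0\le t<T\Big\}.
\]
Fix $\sigma$ so small that $\theta=m(0)>0$, and let $K=\sup m<\infty$. By \eqref{E:initial}, there is $\delta>0$ such that
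\begin{equation}\label{E:delta}
w(x,0)-v(y,0)\le\theta/4\quad\text{if }\|x-y\|\le\delta .
\end{equation}
Fix $\alpha$ with $\sqrt{2K/\alpha}\le\delta/4$, and then $r\le\delta/4$ with $\alpha r^2\le\theta$. Apply Lemma \ref{L:key}. We have
\[
K\ge\mu_n\ge M(z_n)\ge m(0)-\frac\alpha2\|z_n\|^2\ge\frac\theta2 .
\]
Hence $\frac\alpha2\|\xi_n-z_n\|^2=\mu_n-M(z_n)\le K$, and so $\|\xi_n\|\le\delta/2$.

Fix $n$. For $\beta>0$, the function
\[
\Phi_\beta(x,y,t)=w(x,t)-v(y,t)-\frac\sigma{T-t}-\chi_n(x-y)-\beta\|x\|^2
\]
attains its maximum over $\{\|x-y-\xi_n\|\le\rho_n,\ 0\le t<T\}$ at some point $(x_\beta,y_\beta,t_\beta)$. By Lemma \ref{L:key}, the supremum of $\Phi_0$ over this set is $\mu_n$. Therefore $\max\Phi_\beta\to\mu_n$ as $\beta\to0$. On the other hand, part (i) of the lemma gives
\[
\max\Phi_\beta\le\mu_n-n^{-1}\|x_\beta-y_\beta-\xi_n\|^2-\beta\|x_\beta\|^2 .
\]
It follows that $x_\beta-y_\beta\to\xi_n$ and $\beta\|x_\beta\|^2\to0$. In particular, $\beta x_\beta\to0$ and
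\[
\liminf_{\beta\to0}\big(w(x_\beta,t_\beta)-v(y_\beta,t_\beta)\big)\ge\mu_n\ge\theta/2 .
\]
In view of \eqref{E:delta}, for small $\beta$ we have $t_\beta>0$ and the maximum is interior.

The maximum principle now gives matrices $X_\beta,Y_\beta$ that satisfy \eqref{E:CI}, with $\mathbf A$ the Hessian of $\chi_n(x-y)+\beta\|x\|^2$, such that
\[
\frac\sigma{T^2}\le\oF\big(D\chi_n(x_\beta-y_\beta)+2\beta x_\beta,\,X_\beta\big)-\uF\big(D\chi_n(x_\beta-y_\beta),\,Y_\beta\big).
\]
Send $\beta\to0$ and then $n\to\infty$, along subsequences. Both gradient arguments tend to $p$, and $\mathbf A\to\mathbf A_V$. Since $\oF$ and $-\uF$ are upper semicontinuous, we obtain $X,Y$ satisfying \eqref{E:matrix} and
\[
\sigma/T^2\le\oF(p,X)-\uF(p,Y).
\]
Take $X'\in\Sym_V$ from Lemma \ref{L:matrix}. Ellipticity and compatibility give
\[
\oF(p,X)\le\oF(p,X')=\uF(p,X')\le\uF(p,Y),
\]
which is a contradiction.
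\end{proof}

\begin{proof}[Necessity]
Suppose that $M$ is semiconvex on $B(z_0,2r)$ and that no $(p,A)\in\J(M)$ has $(p,\ran A)\in\V$. Let $\oF$ be the indicator function of $\J(M)$, and let $\uF=0$. The set $\J(M)$ is closed and is stable under adding nonnegative matrices, so \eqref{A:basic} holds. The pair is compatible with $\V$ by the choice of $M$.

Choose $u_0\in BUC(\R^d)$ equal to $M(x)+\|x-z_0\|^2$ on $\overline B(z_0,r)$. Let $T=r^2$ and
\[
v(x,t)=u_0(x),\qquad w(x,t)=u_0(x)+\big(t-\|x-z_0\|^2\big)_+ .
\]
Clearly $v$ is a supersolution and \eqref{E:initial} holds. Let $\phi$ touch $w$ from above at $(x,t)$. If $t>\|x-z_0\|^2$, then $w=M+t$ nearby, so $\phi_t=1=\oF(D\phi,D^2\phi)$. Otherwise $\phi$ also touches $v$ from above at $(x,t)$, so $\phi_t=0\le\oF(D\phi,D^2\phi)$. Thus $w$ is a subsolution, and yet $w(z_0,t)>v(z_0,t)$ for $t>0$.
\end{proof}

\subsection*{Comparison for elliptic problems}
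When the operators depend on $x$, the usual structure condition is needed only for compatible matrices.

\begin{prop}\label{P:elliptic}
Let $\V$ be admissible and let $\Omega$ be bounded and open. Let $\oF$ be upper and $\uF$ lower semicontinuous on $\Omega\times\R^d\times\Sym^d$, both nondecreasing in $X$. Assume that for each compact $K\subseteq\Omega$ there is a modulus $\omega$ such that
\begin{equation}\label{A:structure}
\oF(x,p,X)-\uF(y,p,Y)\le\omega\big(\alpha\|x-y\|^2+(1+\|p\|)\|x-y\|\big)
\end{equation}
whenever $x,y\in K$, $\alpha\ge1$, $(p,V)\in\V$, and $X,Y\in\Sym_V$ satisfy \eqref{E:matrix}.

Let $\lambda\ge0$ and $0\le f\in C(\Omega)$ satisfy $\lambda+f>0$. If $w\in USC(\overline\Omega)$ and $v\in LSC(\overline\Omega)$ satisfy
\[
\lambda w-\oF(x,Dw,D^2w)\le0\quad\text{and}\quad\lambda v-\uF(x,Dv,D^2v)\ge f\quad\text{in }\Omega,
\]
and $w\le v$ on $\partial\Omega$, then $w\le v$ in $\Omega$.
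\end{prop}

For $x$-independent pairs compatible with $\V$, condition \eqref{A:structure} holds with $\omega=0$, because \eqref{E:matrix} implies $X\le Y$.

\begin{proof}
Suppose that $\theta=\max(w-v)>0$. Define
\[
m(\xi)=\max\{w(x)-v(y):x,y\in\overline\Omega,\ x-y=\xi\},
\]
with $\max\emptyset=-\infty$. This function is upper semicontinuous. For $\alpha\ge1$, apply Lemma \ref{L:key} with $r=1/\alpha$, and write $p_\alpha,V_\alpha$ for the resulting $p,V$. Parts (i) and (ii) give $m(\xi_n)=\mu_n$. Choose $x_n,y_n$ attaining $m(\xi_n)$. Then
\begin{equation}\label{E:lower}
w(x_n)-v(y_n)=\mu_n\ge\theta+\frac{\|p_n\|^2-1}{2\alpha},\qquad\|x_n-y_n\|\le\frac{1+\|p_n\|}\alpha .
\end{equation}
Along a subsequence, $(x_n,y_n)\to(x_\alpha,y_\alpha)$, and the inequalities in \eqref{E:lower} pass to the limit.

It follows that $\|p_\alpha\|^2/\alpha$ is bounded and $x_\alpha-y_\alpha\to0$ as $\alpha\to\infty$. Pass to a subsequence along which $x_\alpha\to\hat x$. By semicontinuity,
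\[
\theta\ge w(\hat x)-v(\hat x)\ge\theta+\limsup_{\alpha\to\infty}\frac{\|p_\alpha\|^2}{2\alpha}.
\]
Thus $\hat x\in\Omega$ and $\|p_\alpha\|^2/\alpha\to0$. Let $K\subseteq\Omega$ be a compact neighborhood of $\hat x$.

For large $\alpha$ and then large $n$, the point $(x_n,y_n)$ is an interior local maximum of $w(x)-v(y)-\chi_n(x-y)$. The maximum principle gives $X_n,Y_n$ satisfying \eqref{E:CI} and
\[
\lambda\Big(\theta-\frac1{2\alpha}\Big)+f(y_n)\le\oF(x_n,p_n,X_n)-\uF(y_n,p_n,Y_n).
\]
Let $n\to\infty$. By Lemma \ref{L:matrix} and ellipticity, we may replace the limiting matrices by matrices in $\Sym_{V_\alpha}$. Then \eqref{A:structure} and \eqref{E:lower} yield
\[
\lambda\Big(\theta-\frac1{2\alpha}\Big)+f(y_\alpha)\le\omega\big(2\alpha^{-1}(1+\|p_\alpha\|)^2\big).
\]
Sending $\alpha\to\infty$ gives $\lambda\theta+f(\hat x)\le0$, a contradiction.
\end{proof}

\section{Tangential Families}\label{S:tangential}

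\subsection*{Sufficiency of the $C^1$ condition}

\begin{proof}[Proof of Theorem \ref{T:tangential}(i)]
Let $M$ be semiconvex on a ball. By Lemma \ref{L:lusin}, there are $\phi\in C^2$ and a measurable set $E$ with $|E|>0$ such that $(D\phi(z),D^2\phi(z))\in\J(M)$ for $z\in E$. After shrinking $E$, we may assume that $D^2\phi$ has constant rank $k$ on $E$, and that a fixed set of $k$ columns, say the first $k$, is linearly independent there.

If $k=0$, any $z\in E$ will do, since the point $D\phi(z)$ is a $0$-dimensional submanifold. Let $k\ge1$. By Fubini's theorem, there is an affine $k$-plane $P$, parallel to the first $k$ coordinate axes, with $\mathcal H^k(E\cap P)>0$. Take a density point $z_0\in E\cap P$ of this set.

The restriction of $D\phi$ to $P$ is a $C^1$ immersion at $z_0$. So it maps a neighborhood $N$ of $z_0$ in $P$ diffeomorphically onto a $C^1$ submanifold $\Sigma$. For $z\in E\cap N$, the tangent space $T_{D\phi(z)}\Sigma$ is spanned by the first $k$ columns of $D^2\phi(z)$, and so equals $\ran D^2\phi(z)$. Since $\mathcal H^k(D\phi(E\cap N))>0$ and $\V$ is $C^1$-tangential, some $z\in E\cap N$ satisfies $(D\phi(z),\ran D^2\phi(z))\in\V$.
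\end{proof}

\subsection*{Convex functions and Finsler norms}
For a convex function $H:\R^d\to\R$, let
\[
\V_H=\{(p,V):V\perp q-q'\text{ for all }q,q'\in\partial H(p)\}.
\]

\begin{prop}\label{P:convex}
The family $\V_H$ is $C^1$-tangential. The pair $(\overline G_H,\underline G_H)$ satisfies \eqref{A:basic} and is compatible with $\V_H$.
\end{prop}

\begin{proof}
The condition for $k=0$ is trivial. Let $\gamma$ be a local $C^1$ parametrization of a submanifold $\Sigma$ of positive dimension. The function $H\circ\gamma$ is locally Lipschitz, so it is differentiable at almost every $s$. At such a point, and for any $q\in\partial H(\gamma(s))$, the function $H\circ\gamma-\langle q,\gamma\rangle$ has a minimum. Hence $D\gamma(s)^Tq=D(H\circ\gamma)(s)$, which does not depend on $q$. This says that $(\gamma(s),T_{\gamma(s)}\Sigma)\in\V_H$.

Property \eqref{A:basic} holds because $\partial H$ is locally bounded and has closed graph. If $(p,V)\in\V_H$ and $X\in\Sym_V$, then $X[q]=X[\pi_Vq]$, and $\pi_Vq$ is the same for all $q\in\partial H(p)$.
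\end{proof}

\begin{proof}[Proof of Theorem \ref{T:finsler}]
Let $(p,V)\in\V_{\varphi^*}$ and $e\in V$, so that $\langle e,\cdot\rangle$ equals a constant $c$ on $\partial\varphi^*(p)$. If $p=0$, then $\partial\varphi^*(0)=\{\varphi\le1\}$ has interior points, and $e=0$. If $p\ne0$, then $\langle p,\cdot\rangle=\varphi^*(p)>0$ on $\partial\varphi^*(p)$, and so $e-cp/\varphi^*(p)\in\partial\varphi^*(p)^\perp$. In both cases $\Sym_V\subseteq\Sym(p,\varphi)$. Thus the pair is compatible with $\V_{\varphi^*}$. Now apply Proposition \ref{P:convex}, Theorem \ref{T:tangential}(i), and Theorem \ref{T:iff}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:caloric}]
Uniqueness follows from Theorem \ref{T:iff}. Since $\uF\le\oF$, both operators are locally bounded. If $u_0$ is smooth and bounded with bounded derivatives, then $u_0-Ct$ and $u_0+Ct$ are a subsolution and a supersolution for large $C$. Perron's method \cite[Section 4]{user} gives a function $u$ between them such that $u^*$ is a subsolution and $u_*$ is a supersolution. By comparison, $u$ is continuous. Comparing $u$ with its translates in $x$ and $t$ shows that it is Lipschitz. For general $u_0$, approximate uniformly by smooth data. By comparison the solutions converge uniformly, and the limit is a solution. The last assertion follows from Proposition \ref{P:convex}.
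\end{proof}

\begin{remark}\normalfont
Proposition \ref{P:elliptic} contains the comparison statement of \cite[Theorem 1]{Morfe}. There the operators are $c(x)\overline G_{\varphi^*}+g(x)$ and $c(x)\underline G_{\varphi^*}+g(x)$, with $\sqrt c$ Lipschitz and $g$ continuous. To check \eqref{A:structure}, fix $q\in\partial\varphi^*(p)$ and use \eqref{E:matrix} with $a=\sqrt{c(x)}\,q$ and $b=\sqrt{c(y)}\,q$.
\end{remark}

\begin{remark}\normalfont
If $\Sigma_0$ is a $C^1$ submanifold, the family
\[
\{(p,V):p\notin\Sigma_0\text{ or }V\subseteq T_p\Sigma_0\}
\]
is $C^1$-tangential. Indeed, locally $\Sigma_0=\{S=0\}$ for a $C^1$ submersion $S$, and $D(S\circ\gamma)=0$ almost everywhere on $\{S\circ\gamma=0\}$. Countable intersections of $C^1$-tangential families are $C^1$-tangential. So comparison holds for operators that are discontinuous along countably many $C^1$ submanifolds, in any position, provided $\oF=\uF$ on tangential matrices. In particular, the decay assumption on the jumps in \cite[Appendix A]{MS} is not needed.
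\end{remark}

\subsection*{Necessity of the $C^2$ condition}
We need three facts about the Monge--Amp\`ere equation \cite[Theorems 1.6.2 and 1.4.2, Proposition 1.3.4]{Gut}. Let $B$ be the open unit ball of $\R^k$ and let $O\subseteq B$ be open. There is a convex function $\zeta\in C(\overline B)$, vanishing on $\partial B$, whose Monge--Amp\`ere measure is $4^k\mathbf 1_O\,ds$. It satisfies $-C_k|O|^{1/k}\le\zeta\le0$. Finally, if a convex $C^2$ function touches $\zeta$ from above at a point of $O$, then its Hessian there has determinant at least $4^k$.

\begin{proof}[Proof of Theorem \ref{T:tangential}(ii)]
Suppose that $\Sigma$ is a $k$-dimensional $C^2$ submanifold and that the Borel set $Z=\{p\in\Sigma:(p,T_p\Sigma)\notin\V\}$ has positive $\mathcal H^k$ measure. We construct a convex function $M$ that violates admissibility. If $k=0$, take $M(x)=\langle p,x\rangle$ with $p\in Z$.

Let $k\ge1$. Rescale a chart about a density point of $Z$. This gives a $C^2$ parametrization $\gamma:\overline B\to\Sigma$ and a compact set $S\subseteq\gamma^{-1}(Z)$ such that $O=B\setminus S$ has measure as small as we wish. We may therefore assume that $\zeta\ge-1/8$. Choose $r>0$ so that, for $\|x\|<r$, the function $s\mapsto\langle\gamma(s),x\rangle$ is bounded by $1/8$ in absolute value and its Hessian has norm at most $1$. For such $x$, let
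\[
g_x(s)=\langle\gamma(s),x\rangle-\tfrac12\|s\|^2+\zeta(s),\qquad M(x)=\max_{\overline B}g_x .
\]
The function $M$ is convex.

Let $s$ be a maximizer of $g_x$. Since $g_x(0)\ge-1/4$ and $g_x\le-3/8$ on $\partial B$, we have $s\in B$. At $s$, the function $\zeta$ is touched from above by a convex $C^2$ function with Hessian at most $2\,\Id$. Hence $s\notin O$, that is, $s\in S$.

Moreover, $g_x+\|\cdot\|^2$ is convex and $s$ is an interior maximum of $g_x$, so $g_x(s+\tau)\ge g_x(s)-\|\tau\|^2$. For small $y$, take $\tau=\frac12D\gamma(s)^Ty$ to find
\begin{align*}
M(x+y)&\ge g_x(s+\tau)+\langle\gamma(s+\tau),y\rangle\\
&\ge M(x)+\langle\gamma(s),y\rangle+\tfrac14\|D\gamma(s)^Ty\|^2-O(\|y\|^3).
\end{align*}
It follows that $\J(M)$ is contained in the closed set
\[
\big\{(\gamma(s),A):s\in S,\ A\ge\tfrac12D\gamma(s)D\gamma(s)^T\big\}.
\]
Each $(p,A)$ in this set has $p\in Z$ and $\ran A\supseteq T_p\Sigma$. Therefore $(p,\ran A)\notin\V$.
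\end{proof}

\section{$L^\infty$-Variational Problems}\label{S:variational}

Assume \eqref{A:H}. The sublevel sets of $H$ are then compact, and the associated cones are
\[
C_k(x)=\max\{\langle p,x\rangle:H(p)\le k\}\qquad(k\ge0).
\]
A function $w\in USC(\Omega)$ satisfies \emph{comparison with cones from above} if
\begin{equation}\label{E:cca}
\max_{\overline U}\big(w-C_k(\cdot-x_0)\big)=\max_{\partial U}\big(w-C_k(\cdot-x_0)\big)
\end{equation}
for all $k\ge0$, all open $U\subset\subset\Omega$, and all $x_0\notin U$. We use the following results of Armstrong, Crandall, Julin, and Smart \cite{ACJS}.
\begin{itemize}
\item[(a)] A bounded continuous function is absolutely subminimizing if and only if it satisfies comparison with cones from above (Theorem 4.8).
\item[(b)] Such a function is a viscosity subsolution of \eqref{E:aronsson} (Theorem 4.8 and Proposition A.1).
\item[(c)] If $\Omega$ is bounded and $w,v\in C(\overline\Omega)$ are absolutely subminimizing and superminimizing respectively, then $w-v\le\max_{\partial\Omega}(w-v)$ (Theorem 2.1).
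\end{itemize}

\subsection*{Cone comparison}
As in \cite{GWY}, the plan is to approximate cones by strict supersolutions. Ours are given by a Hopf--Lax type formula and need not be smooth, which Proposition \ref{P:elliptic} permits.

\begin{lemma}\label{L:cones}
Let $k>0$ and let $U$ be a bounded open set with $0\notin U$. For small $\eta>0$, there are functions $v_\eta\in LSC(\overline U)$ that converge uniformly to $C_k$ as $\eta\to0$ and satisfy $-\underline G_H(Dv_\eta,D^2v_\eta)\ge\eta$ in $U$.
\end{lemma}

\begin{proof}
Let $L:\R^d\to[0,\infty]$ be the Legendre transform of $H$. We first recall that, for $x\ne0$,
\begin{equation}\label{E:hopflax}
C_k(x)=\min_{t>0}\{tL(x/t)+kt\}.
\end{equation}
Indeed, $\langle p,x\rangle\le tL(x/t)+tH(p)$ for all $p$ and $t>0$. Conversely, let $p$ attain $C_k(x)$. Then $H(p)=k>\min H$, so $x=t_0q$ for some $t_0>0$ and $q\in\partial H(p)$ \cite[Corollary 23.7.1]{Rock}. Equality holds for this choice of $p$ and $t_0$.

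Let $R=\max_{\overline U}C_k$, $\tau=3R/k$, and $0<\eta<k/\tau$. Define
\[
\ell(x,t)=tL(x/t)+kt-\frac\eta2t^2,\qquad v_\eta(x)=\inf_{0<t\le\tau}\ell(x,t).
\]
For $x\in\overline U\setminus\{0\}$, the minimizer $t_0$ in \eqref{E:hopflax} satisfies $kt_0\le R$. Also $v_\eta(0)=0$. Hence
\[
C_k-\eta\tau^2/2\le v_\eta\le C_k\quad\text{in }\overline U .
\]

We have $\ell(x,t)\ge kt/2$, so $v_\eta\ge0$ and $\ell(x,\tau)>R$. Moreover, $tL(x/t)\ge N\|x\|-t\max_{\|p\|\le N}H$ for every $N$. So $\ell(x,t)\to\infty$ as $t\to0$, locally uniformly in $x\ne0$. Since $\ell$ is lower semicontinuous, it follows that $v_\eta\in LSC(\overline U)$ and that, for $x\in U$, the infimum is attained at some $t\in(0,\tau)$.

Let $\phi\in C^2$ touch $v_\eta$ from below at $x\in U$. Let $t$ be a minimizer and put $q=x/t$. Then $\phi(y)\le\ell(y,s)$ for $(y,s)$ near $(x,t)$, with equality at $(x,t)$. Taking $s=t$ and using the convexity of $L$, we get $D\phi(x)\in\partial L(q)$, that is, $q\in\partial H(D\phi(x))$. Taking $y=sq$, we get
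\[
\phi(sq)\le s\,(L(q)+k)-\frac\eta2s^2,
\]
with equality at $s=t$. Therefore $\underline G_H(D\phi(x),D^2\phi(x))\le D^2\phi(x)[q]\le-\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:aronsson}]
Let $w$ be a subsolution. To prove \eqref{E:cca}, we may assume that $x_0=0$. Suppose first that $k>0$. The family $\V_H$ is admissible, and $(\overline G_H,\underline G_H)$ is compatible with it. Apply Proposition \ref{P:elliptic} in $U$, with $\lambda=0$ and $f=\eta$, to the functions $w$ and $v_\eta+\max_{\partial U}(w-v_\eta)$. This gives
\[
\max_{\overline U}(w-v_\eta)=\max_{\partial U}(w-v_\eta).
\]
Sending $\eta\to0$ proves \eqref{E:cca}. The case $k=0$ follows because $C_k\to C_0$ locally uniformly as $k\to0$.

By (a), applied on relatively compact subsets of $\Omega$, continuous subsolutions are absolutely subminimizing. The converse is (b). For supersolutions, replace $u$ by $-u$ and $H(p)$ by $H(-p)$.

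An absolute minimizer is clearly both sub- and superminimizing. Conversely, suppose $u$ is both, and let $v$ be a competitor in $U$. On the open set $\{v<u\}$ use subminimality, and on $\{v>u\}$ use superminimality. On the remaining set, $Du=Dv$ almost everywhere. So $u$ is absolutely minimizing. The last statement of the theorem now follows from (c).
\end{proof}

\appendix

\section{Two Examples in Dimension Two}

This appendix proves Theorem \ref{T:tangential}(iii). For a closed set $\mathcal D\subseteq\R^2$, consider the Borel family
\[
\V(\mathcal D)=\{(p,V):p\notin\mathcal D\text{ or }V=\{0\}\}.
\]

\subsection*{A Cantor set of curves}
Let $\epsilon_1=1$. Given $\epsilon_n$, choose a periodic, piecewise quadratic function $g_n\in C^1(\R)$ with
\[
|g_n''|=3^n\ \text{a.e.},\qquad|g_n'|\le2^{-n},\qquad|g_n|\le\epsilon_n .
\]
This is possible if the period is small enough. The break points of $g_1,\dots,g_n$ cut $[-n,n]$ into some number $J_n$ of intervals. Choose $0<\epsilon_{n+1}\le\epsilon_n/100$ with $4^nJ_n\sqrt{\epsilon_{n+1}}\le1/n$. For $a\in\{0,1,2,3\}^{\mathbb N}$, set
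\[
\Gamma_a(s)=\sum_{n\ge1}\big(3a_n\epsilon_n+(-1)^{a_n}g_n(s)\big).
\]
Each $\Gamma_a$ is $C^1$, with $|\Gamma_a'|\le1$, and is within $11\epsilon_{n+1}$ of its $n$th partial sum $\Gamma_a^n$. If $a$ and $b$ first differ at the index $n$ and $a_n<b_n$, then $\Gamma_b-\Gamma_a\ge\epsilon_n-22\epsilon_{n+1}>0$. Let $\mathcal C$ be the union of the graphs of the functions $\Gamma_a$. It is closed, since the space of sequences is compact.

\begin{lemma}\label{L:cantor}
The set $\mathcal C$ has zero area and meets every $C^2$ curve in a set of zero length.
\end{lemma}

\begin{proof}
The set $\mathcal C$ lies within vertical distance $11\epsilon_{n+1}$ of the $4^n$ graphs of the partial sums $\Gamma_a^n$, and $4^n\epsilon_{n+1}\to0$. So it has zero area.

Every $C^2$ curve is a countable union of compact arcs of two kinds: $p_1=f(p_2)$ with $|f'|\le1/2$, or $p_2=f(p_1)$ with $f\in C^2$. On an arc of the first kind, $p_2-\Gamma_a^n(f(p_2))$ has derivative at least $1/2$. So the arc meets $\mathcal C$ in length $O(4^n\epsilon_{n+1})$.

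For an arc of the second kind, note that $(\Gamma_a^n)''$ is constant on each of the $J_n$ intervals, with absolute value at least $3^n-\sum_{j<n}3^j\ge3^n/2$. For large $n$, we thus have $|(f-\Gamma_a^n)''|\ge1$ on each of them. On each, the set where $|f-\Gamma_a^n|\le11\epsilon_{n+1}$ then has measure $O(\sqrt{\epsilon_{n+1}})$. So the arc meets $\mathcal C$ in length $O(4^nJ_n\sqrt{\epsilon_{n+1}})$. Let $n\to\infty$.
\end{proof}

\subsection*{A $C^2$-tangential family that is not admissible}
By Lemma \ref{L:cantor}, the family $\V(\mathcal C)$ is $C^2$-tangential. Let $a(\tau)$ be the sequence of base-$4$ digits of $\tau\in(0,1)$. For $x\in\R\times(0,1)$, define
\[
u(s,x_2)=-2s^2+\int_0^{x_2}\Gamma_{a(\tau)}(s)\,d\tau,\qquad M(x)=\max_{s\in\R}\{sx_1+u(s,x_2)\}.
\]
The integrand is nondecreasing in $\tau$, so $u(s,\cdot)$ and $M$ are convex. Since $|\int_0^{x_2}(-1)^{a_n(\tau)}d\tau|\le4^{-n}$ and $\sum_n(3/4)^n=3$, we have $-7\le u_{ss}\le-1$.

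Let $(p,A)\in J^{2,+}M(x)$, and let $s$ be the maximizer at $x$. The convex function $y\mapsto sy_1+u(s,y_2)$ touches $M$ from below at $x$. It is therefore differentiable at $x$, with gradient $p$, and so $p=(s,\Gamma_{a(x_2)}(s))\in\mathcal C$. Using $s+h/7$ as a competitor gives
\[
M(x_1+h,x_2)\ge M(x)+sh+h^2/14 ,
\]
so $A_{11}\ge1/7$. Hence $\J(M)\subseteq\mathcal C\times\{A_{11}\ge1/7\}$, and $\V(\mathcal C)$ is not admissible.

\subsection*{An admissible family that is not $C^1$-tangential}
Let $\mathcal D$ be the graph of a single function $g=\Gamma_a$. Since $\mathcal D$ is a $C^1$ curve, $\V(\mathcal D)$ is not $C^1$-tangential. Suppose that a semiconvex function $M$ violates its admissibility. Fix a closed square $Q=I_1\times I_2$ in the domain of $M$, and a Lipschitz constant $\Lambda$ for $M$ near $Q$.

Every superjet $(p,A)$ of $M$ has $p\in\mathcal D$. Moreover, there is $c>0$ such that no superjet at a point of $Q$ has $A\le2c\,\Id$. Otherwise $\J(M)$ would contain a pair $(p,0)$.

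Thus $M_{x_2}=g(M_{x_1})$ almost everywhere. Differentiating this identity at density points of the sets in Lemma \ref{L:lusin}, we find
\[
D^2M=M_{x_1x_1}\,\nu\otimes\nu\quad\text{a.e.},\qquad\text{where }\nu=(1,g'(M_{x_1})).
\]
Since $\|\nu\|^2\le2$, it follows that $M_{x_1x_1}\ge c$ and $D^2M\ge0$ almost everywhere in $Q$. The distributional Hessian of a semiconvex function dominates its pointwise Hessian. So $M$ is convex in $Q$, and $M-cx_1^2/2$ is convex in $x_1$.

Define
\[
\kappa(s)=\max_{x\in Q}\{sx_1+g(s)x_2-M(x)\},\qquad\kappa_y(s)=\max_{x_1\in I_1}\{sx_1-M(x_1,y)\},
\]
and let $S_y=\{s\in[-\Lambda,\Lambda]:\kappa(s)=yg(s)+\kappa_y(s)\}$. If $DM(x_1,y)=(s,g(s))$, then by convexity both maxima are attained at that point, and so $s\in S_y$. For almost every $y\in I_2$, the map $x_1\mapsto M_{x_1}(x_1,y)$ therefore sends almost all of $I_1$ into $S_y$. It expands distances by a factor of at least $c$, so $|S_y|\ge c|I_1|$.

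Consequently, $|S_y\cap S_{y'}|>0$ for some $y\ne y'$. On this set, $g=(\kappa_y-\kappa_{y'})/(y'-y)$ is a difference of convex functions. By Lemma \ref{L:lusin}, $g$ agrees with a $C^2$ function on a set of positive measure. This contradicts Lemma \ref{L:cantor}, so $\V(\mathcal D)$ is admissible. \qed

\section{A Norm with No Shielding Norm}

\begin{prop}\label{P:noshield}
Let $d\ge2$, let $(e_n)_{n\ge1}$ be dense in the unit sphere, and define $\varphi$ by $\varphi^*(p)=\sum_n2^{-n}|\langle p,e_n\rangle|$. Then $\varphi$ has no shielding norm.
\end{prop}

\begin{proof}
If $\langle p,e_n\rangle=0$, then $\partial\varphi^*(p)$ contains a segment parallel to $e_n$. This segment is orthogonal to $\langle p\rangle\oplus\partial\varphi^*(p)^\perp$, so $Xe_n=0$ for every $X\in\Sym(p,\varphi)$.

Suppose that $\psi$ is a shielding norm. Near a point of $\{\psi=1\}$ farthest from the origin, this hypersurface has positive principal curvatures. On that neighborhood, $\ker D^2\psi(q)=\langle q\rangle$ and the Gauss map is open. The union of the hyperplanes $e_n^\perp$ is dense, so the neighborhood contains a point $q$ with $\langle D\psi(q),e_n\rangle=0$ for some $n$. Then $D^2\psi(q)e_n=0$, so $e_n$ is parallel to $q$. This contradicts $\langle D\psi(q),q\rangle=\psi(q)=1$.
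\end{proof}

\end{document}
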